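\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Claim}[1]{\medskip\noindent\textbf{Claim #1.}\ }
\newcommand{\qedclaim}{\hfill$\triangle$\medskip}

\title{Point Sets whose Triangulations\\ all have Many Odd Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the study of plane graphs with parity constraints, we ask how
close to Eulerian a triangulation of a given point set can be. Pel\'aez,
Ram\'{\i}rez-Vigueras and Urrutia conjectured that any $n$ points in general
position have a triangulation with $n-o(n)$ vertices of even degree. We
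disprove this conjecture: we construct sets of $n$ points all of whose
triangulations have more than $n/159-2$ vertices of odd degree. The proof
labels the edges of a polygon with two signs and turns a strip of triangles
into a shuffle of two words. Furthermore, the bound remains linear if $o(n)$
Steiner points may be placed anywhere in the convex hull.
\end{abstract}

\section{Introduction}\label{sec:intro}

Degree parities govern several basic properties of a triangulation, such as
being 3-colorable or having an Euler tour. They have also been used to find
empty monochromatic quadrilaterals in colored point sets~\cite{Quads}. Let $S$
be a set of $n$ points in the plane in \emph{general position}, i.e., with no
three on a line. A \emph{triangulation} of $S$ is a face-to-face subdivision of
its convex hull into triangles, with vertex set $S$. A vertex is \emph{even} or
\emph{odd} according to its degree.

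Aichholzer et al.~\cite{Parity} studied the problem in which a parity is
prescribed for each point of $S$. They showed that plane trees, 2-connected
outerplanar graphs and pointed pseudo-triangulations can satisfy all but three
of the prescriptions. For triangulations they satisfy about two thirds, and
they give a mixed prescription of even and odd on the double circle for which
linearly many violations are necessary. This left open the case where all
points are asked to be even. For this case Pel\'aez, Ram\'{\i}rez-Vigueras and
Urrutia~\cite{PRU} obtained $\lfloor 2n/3\rfloor-3$ even vertices, and reported
$\lfloor 4n/5\rfloor-O(1)$ by a longer case analysis. They conjectured that
$n-o(n)$ even vertices can always be achieved.

We show that the conjecture is false. \emph{For every $n\ge 12$ there is a set
of $n$ points in general position such that each of its triangulations has at
least $(n-245)/159$ odd vertices} (Theorem~\ref{thm:main}). Hence the number of
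odd vertices that must be tolerated in the worst case is $\Theta(n)$. We know
of no earlier lower bound for this number that grows with $n$.

The plan of the proof is that of the lower bound in~\cite{Parity}: find a
spanning polygon which is part of every triangulation, and put a periodic
pattern with three different block lengths on its boundary. There the pattern
comes from the prescription. Here the prescription is constant, so the pattern
has to come from the positions of the points. Our proofs are self-contained and
need no computer.

In Section~\ref{sec:words} we deal with words in two signs. We exhibit a
periodic word whose long factors cannot be shuffled with factors of its
reversal into an alternating word.

In Section~\ref{sec:polygons} we define \emph{sign labelings} of triangulated
polygons. Their rules may fail at some \emph{marked} vertices, and two facts
force many marks:
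\begin{itemize}
\item Every ear has a marked tip. If there are few marks, then the
triangulation essentially consists of few strips.
\item A strip shuffles the words on its two sides, and it reads them in
opposite directions. Therefore a strip which avoids the marks passes only a
bounded number of reflex vertices.
\end{itemize}

In Section~\ref{sec:points} we construct the point sets. Like the almost-convex
polygons of Hurtado and Noy~\cite{HN}, they arise by placing points close to
the edges of a convex polygon. Every triangulation of such a set yields a sign
labeling in which all but three of the marks are odd vertices.

Finally, Section~\ref{sec:steiner} is about Steiner points.
Alvarez~\cite{Alvarez} showed that $n/3+O(1)$ of them, all but at most two
inside the convex hull, suffice to make every vertex even. We prove that if
all Steiner points lie in the convex hull, then $\Omega(n)$ of them can be
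necessary just to get down to $o(n)$ odd vertices.

\section{Sign words}\label{sec:words}

All words are over the alphabet $\{+,-\}$. A \emph{factor} of a word is a
sequence of consecutive letters, possibly empty, and a \emph{run} is a maximal
non-empty factor of equal letters. A run is \emph{inner} if it is neither the
first nor the last one. A word is \emph{alternating} if any two adjacent
letters differ. A word $z$ is a \emph{shuffle} of $x$ and $y$ if its positions
are partitioned into two subsequences which spell $x$ and $y$. Accordingly,
each position of $z$ has \emph{source} $x$ or $y$.

\subsection{Derived words}

\begin{definition}
The \emph{derived word} $x'$ of $x=x_1\ldots x_\ell$ lists, from left to
right, the letters $x_i$ with $i<\ell$ and $x_i=x_{i+1}$.
\end{definition}

For example, the derived word of ${+}{+}{+}{-}{+}{-}{-}$ is ${+}{+}{-}$.
Derivation commutes with reversal and with \emph{negation}, i.e., the exchange
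of the two signs.

\begin{lemma}\label{lem:derive}
If $x$ and $y$ have an alternating shuffle, then so do $x'$ and $y'$.
\end{lemma}

\begin{proof}
Cut an alternating shuffle $z$ of $x$ and $y$ into \emph{segments}, the maximal
intervals of positions with the same source. Two adjacent letters of $x$ are
either adjacent in $z$, or they are separated by exactly one segment of source
$y$. Since $z$ alternates, they are equal if and only if they are separated by
a segment of odd length. In that case their sign is opposite to the first
letter of this segment. The same holds with $x$ and $y$ exchanged.

Now go through the segments of odd length, omitting the first and the last
segment of $z$, and write down the opposite of the first letter of each. By the
above, the result is a shuffle of $x'$ and $y'$. Between two successive
segments of odd length there are only segments of even length, so the two begin
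with different letters. Hence the shuffle is alternating.
\end{proof}

\subsection{Forward and backward words}

Let $w$ be the two-sided infinite word with period
\[
{+}^2\;{-}^4\;{+}^6\;{-}^2\;{+}^4\;{-}^6,
\]
where exponents denote repetition.

\begin{definition}
A finite word is \emph{forward} if it is a factor of $w$. It is
\emph{backward} if its reversal is forward.
\end{definition}

\begin{observation}\label{obs:runs}
The negation of $w$ is a shift of $w$, so both classes are closed under
negation. They are also closed under taking factors. In a word of either class
every inner run has length $2$, $4$ or $6$. In particular, the factors
${+}{-}{+}$ and ${-}{+}{-}$ do not occur. The lengths of two consecutive inner
runs are $(2,4)$, $(4,6)$ or $(6,2)$ in a forward word, and $(4,2)$, $(6,4)$ or
$(2,6)$ in a backward word.
\end{observation}

\begin{proposition}\label{prop:shuffle}
An alternating shuffle of a forward word and a backward word has at most $24$
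letters.
\end{proposition}

\begin{proof}
Let $z$ be an alternating shuffle of a forward word $x$ and a backward word
$y$. The \emph{kind} of a position of $z$ is its letter if its source is $x$,
and the opposite of its letter if its source is $y$. A \emph{block} is a
maximal interval of positions of the same kind. Since $z$ alternates, two
adjacent positions are in the same block exactly when their sources differ.

Suppose that a block has length one and is neither the first nor the last
block. Then three consecutive positions have the same source. They give a
factor ${+}{-}{+}$ or ${-}{+}{-}$ of $x$ or of $y$, which is impossible. Delete
the first block if it has length one, and likewise the last one. This removes
at most two letters, and it leaves an alternating shuffle of a forward and a
backward word. It is therefore enough to prove $|z|\le 22$ when every block has
length at least two.

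In this situation every block contains positions of both sources, and their
numbers differ by at most one. Thus, if there are $k$ blocks, then $x$ and $y$
have $k$ runs each, and the $i$th block consists of the $i$th run of $x$ and
the $i$th run of $y$. For $1<i<k$ these two runs are inner. Their lengths are
even and differ by at most one, so they are equal.

If $k\ge4$, then the second and third runs have the same pair of lengths in $x$
and in $y$. This contradicts Observation~\ref{obs:runs}. If $k\le2$, then each
of $x$ and $y$ has at most $4+6$ letters, so $|z|\le20$.

Let $k=3$, let $b$ be the common length of the middle runs, and let $(a,b,c)$
be the cyclic shift of $(2,4,6)$ with $b$ in the middle. The first runs of $x$
and $y$ have lengths at most $a$ and $c$, respectively. Their last runs have
lengths at most $c$ and $a$, respectively. So the first and the last block have
at most $2\min(a,c)+1$ letters each, and
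\[
|z|\le 2b+4\min(a,c)+2 .
\]
For $b=2,4,6$ the right-hand side equals $22,18,22$.
\end{proof}

\section{Sign labelings of triangulated polygons}\label{sec:polygons}

In this section $Q$ is a simple polygon with at least four vertices, and $T$ is
a triangulation of $Q$. Angles equal to $\pi$ are allowed in $Q$; a vertex is
\emph{reflex} if its angle is larger than $\pi$. Besides the vertices of $Q$,
the triangulation may have vertices in the interior of $Q$. These will only be
needed in Section~\ref{sec:steiner}.

An edge of $T$ is \emph{inner} if it is not an edge of $Q$. For a vertex $v$ of
$Q$, let $d(v)$ be the number of inner edges at $v$. An \emph{arc} is a
sequence of distinct consecutive edges of $Q$. It \emph{passes} the vertices
which lie between two successive edges of the sequence.

\begin{definition}\label{def:labeling}
A \emph{sign labeling} of $(Q,T)$ consists of a sign for each edge of $Q$ and a
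set of \emph{marked} vertices of $Q$, such that the following rules hold:
\begin{itemize}
\item[(L1)] \textbf{Vertex rule:} An unmarked vertex of $Q$ is reflex if and
only if its two edges in $Q$ have the same sign.
\item[(L2)] \textbf{Parity rule:} An unmarked vertex $v$ of $Q$ is reflex if
and only if $d(v)$ is even.
\item[(L3)] \textbf{Word rule:} If a counterclockwise arc passes no marked
vertex, then the derived word of its sequence of signs is forward.
\end{itemize}
\end{definition}

A \emph{$j$-triangle} is a triangle of $T$ with exactly $j$ edges on $Q$, where
$j\in\{0,1,2\}$. A 2-triangle is also called an \emph{ear}, and the common
vertex of its two edges on $Q$ is its \emph{tip}.

\begin{observation}\label{obs:ears}
The tip $v$ of an ear has $d(v)=0$ and is not reflex. By the parity rule, it is
marked.
\end{observation}

\subsection{Strips}

A \emph{strip} is a sequence $\Delta_1,\dots,\Delta_\ell$ of distinct
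1-triangles, together with edges $e_0,\dots,e_\ell$ such that $e_{i-1}$ and
$e_i$ are the two inner edges of $\Delta_i$. When we walk through the strip,
each $e_i$ has a left and a right endpoint. The edge of $\Delta_i$ on $Q$ joins
either the two left or the two right endpoints of $e_{i-1}$ and $e_i$. We call
$\Delta_i$ a \emph{left} or a \emph{right} triangle accordingly.

Let $\Delta_i$ and $\Delta_j$, $i<j$, be left triangles with only right
triangles between them. Then $e_i,\dots,e_{j-1}$ have a common left endpoint
$v$. The triangles $\Delta_i,\dots,\Delta_j$ form a fan around $v$ which begins
and ends with an edge of $Q$. This fan fills the angle of $Q$ at $v$, and hence
\begin{equation}\label{eq:fan}
d(v)=j-i .
\end{equation}
The same holds with left and right exchanged. It follows that the edges of $Q$
in the left triangles form a clockwise arc, and those in the right triangles
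form a counterclockwise arc. These two arcs, one of which may be empty, are the
\emph{sides} of the strip. The strip \emph{passes} the vertices passed by its
sides.

\begin{lemma}[Strip lemma]\label{lem:strip}
In a sign labeling, a strip which passes no marked vertex passes at most $24$
reflex vertices.
\end{lemma}

\begin{proof}
Give $\Delta_i$ the letter $+$ if $i$ is even and the letter $-$ if $i$ is odd.
Let $x$ be the word of the right triangles and $y$ the word of the left
triangles. By construction, $x$ and $y$ have an alternating shuffle.

Two adjacent letters of $x$ belong to two successive edges of the right side,
which meet in an unmarked vertex $v$. By~\eqref{eq:fan} the letters are equal
if and only if $d(v)$ is even. By (L2) and (L1) this happens if and only if $v$
is reflex, and if and only if the two edges have the same sign. Hence $x$ is
the sequence of signs of the right side, or its negation. Now (L3) and
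Observation~\ref{obs:runs} show that $x'$ is forward. Moreover, $|x'|$ is the
number of reflex vertices passed by the right side.

The same reasoning applies to the left side. This side is read clockwise, so
$y'$ is backward. By Lemma~\ref{lem:derive} the words $x'$ and $y'$ have an
alternating shuffle, and Proposition~\ref{prop:shuffle} gives
$|x'|+|y'|\le24$.
\end{proof}

\subsection{Counting reflex vertices}

\begin{proposition}\label{prop:count}
Suppose that $T$ has $k$ vertices in the interior of $Q$, and that $(Q,T)$ has
a sign labeling with $m$ marked vertices. Then $Q$ has at most $53m+78(k-1)$
reflex vertices.
\end{proposition}

\begin{proof}
Let $t_j$ be the number of $j$-triangles, and let $q$ be the number of edges of
$Q$. We have $q=t_1+2t_2$, and Euler's formula gives $t_0+t_1+t_2=q-2+2k$.
Therefore
\begin{equation}\label{eq:euler}
t_0=t_2+2(k-1).
\end{equation}
Moreover, $t_2\le m$ by Observation~\ref{obs:ears}.

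Assume first that all triangles are 1-triangles, so that $k=1$. An inner edge
between two vertices of $Q$ would cut off a polygon without interior vertices,
and this polygon would contain an ear of $T$. Hence there is no such edge, and
$T$ is a wheel. Then $d(v)=1$ for every vertex $v$ of $Q$. By (L2) all reflex
vertices are marked, and the bound holds. From now on we assume $t_0+t_2>0$.

\Claim{A} The 1-triangles can be partitioned into $s\le 2m+3(k-1)$ strips which
pass no marked vertex.

\smallskip\noindent
The graph of triangles of $T$, with adjacency across inner edges, is connected,
and the 1-triangles have degree two in it. Since there are other triangles, the
1-triangles induce no cycle. So they induce disjoint paths, and each path is a
strip. The first and the last edge of such a strip are inner edges of
0-triangles or ears. By~\eqref{eq:euler} the number of these strips is at most
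\[
\tfrac12(3t_0+t_2)=2t_2+3(k-1).
\]
As long as some strip passes a marked vertex $v$, cut it into two strips
directly after the first triangle of the fan around $v$. Afterwards no strip
passes $v$. The $t_2$ tips of ears are marked and are never passed, so at most
$m-t_2$ cuts are made. This leaves at most $m+t_2+3(k-1)\le 2m+3(k-1)$ strips.
\qedclaim

The boundary of $Q$ is now partitioned into at most $2s+t_2$ non-empty arcs,
namely the sides of the strips and one arc of two edges for each ear. These
arcs have at most $2s+t_2$ endpoints in total. Every other vertex of $Q$ is
passed by a strip or is the tip of an ear, and tips are not reflex. By the
strip lemma, the number of reflex vertices is at most
\[
24s+2s+t_2\;\le\;26\bigl(2m+3(k-1)\bigr)+m\;=\;53m+78(k-1).\qedhere
\]
\end{proof}

\section{Point sets with many odd vertices}\label{sec:points}

\subsection{The construction}

Let $n\ge12$ and write $n=3N+r$ with $r\in\{0,1,2\}$. Fix a forward word
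$w_1\ldots w_N$. We take a strictly convex polygon $C$ and give each of its
edges a \emph{type} $0$, $1$ or $2$. In counterclockwise order, the boundary of
$C$ consists of $N$ \emph{groups} of edges, followed by $r$ \emph{spare} edges
of type $0$. The $i$th group is
\begin{itemize}
\item one edge of type $2$, if $w_i={+}$;
\item an edge of type $1$ followed by an edge of type $0$, if $w_i={-}$.
\end{itemize}
The $r+1\le3$ vertices of $C$ from the end of the last group to the beginning
of the first group are the \emph{seam vertices}.

Let $e=ab$ be an edge of $C$, directed counterclockwise. For $e$ we use affine
coordinates in which $a=(0,0)$, $b=(1,0)$, and the second coordinate of a point
of $C$, its \emph{height}, is its distance from the line $ab$. The \emph{zone}
of $e$ is the set of points of $C$ of height at most $\delta$. As $\delta\to0$
the zone shrinks to $e$. We can therefore fix $\delta>0$ such that
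\begin{itemize}
\item the zone of an edge $e$ contains no vertex of $C$ except the endpoints of
$e$, and no trisection point of another edge;
\item zones of non-adjacent edges are disjoint.
\end{itemize}
Let $D$ be an upper bound on the difference between the first coordinates of
two points of $C$, valid in the coordinates of every edge.

Now we add points close to the edges. An edge of type $0$ gets no point. An
edge of type $1$ gets a \emph{peak} $p=(2/3,3\varepsilon)$. An edge of type $2$
gets the same peak and also a \emph{valley} $v=(1/3,\varepsilon)$. The
\emph{chain} of $e$ is the path $ab$, $apb$ or $avpb$, respectively. For types
$1$ and $2$, the polygon between $e$ and its chain is the \emph{pocket} of $e$.

We choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
\delta-4\varepsilon>10\varepsilon D,
\end{equation}
and that the points added to an edge lie in the interior of $C$ and outside the
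zones of all other edges. Each chain is the graph of a function with values in
$[0,4\varepsilon)$ and with slopes of absolute value less than $10\varepsilon$.
Each valley lies in the interior of its triangle $abp$. These properties
survive a small perturbation of the added points, and they are all we use. So
we may assume general position.

Let $S_n$ consist of the vertices of $C$, the peaks and the valleys. The chains
together form a simple polygon $Q_n$ with vertex set $S_n$. Each group
contributes three edges to $Q_n$, so $|S_n|=3N+r=n$. The reflex vertices of
$Q_n$ are precisely the peaks, and there is one peak in each group.

\begin{observation}\label{obs:signs}
Give the three edges of $Q_n$ in the $i$th group the signs ${-},w_i,{+}$, in
counterclockwise order, and give the spare edges arbitrary signs. If $w_i={+}$,
then the peak lies between the second and the third edge of the group. If
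$w_i={-}$, then it lies between the first and the second edge. In both cases
the two edges at the peak have the sign $w_i$. At every other vertex, apart
from the seam vertices, the sign changes. Hence the signs along the $N$ groups
have the derived word $w_1\ldots w_N$. The rules (L1) and (L3) therefore hold
whenever the seam vertices are marked.
\end{observation}

\subsection{Unavoidable edges}

The next lemma allows for extra points, which will appear in
Section~\ref{sec:steiner}. They need not be in general position.

\begin{lemma}\label{lem:unavoidable}
Let $X\subset C\setminus S_n$ be finite, and let $e=ab$ be an edge of $C$ whose
zone contains no point of $X$. Then every triangulation of $S_n\cup X$ contains
$e$ and the chain of $e$. If $e$ has type $1$, then its pocket is a triangle of
the triangulation. If $e$ has type $2$, then its pocket is split into two
triangles by the edge $vb$.
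\end{lemma}

\begin{proof}
The only points of $S_n\cup X$ in the zone of $e$ are the vertices of its
chain. In particular, the hull edge $e$ is not subdivided, so it belongs to
every triangulation. To get the same for the edges of the chain, we show that
no segment between two points of $S_n\cup X$ crosses one of them.

If both endpoints of the segment are outside the zone, then the whole segment
has height greater than $\delta$ and misses the chain. Suppose that one
endpoint is a vertex $c$ of the chain and the other is outside the zone. Then
the segment is vertical, or its slope has absolute value greater than
$(\delta-4\varepsilon)/D$, which exceeds $10\varepsilon$ by~\eqref{eq:eps}. But
the line from $c$ to any other point of the chain has a slope of absolute value
less than $10\varepsilon$. So the segment meets the chain only in $c$. Finally,
no two segments between vertices of the chain cross. This is clear for types
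$0$ and $1$, and for type $2$ it holds because $v$ lies inside the triangle
$abp$.

Thus the pocket is bounded by edges of the triangulation, and it has no point
of $S_n\cup X$ in its interior. For type $1$ it is a triangle. For type $2$ it
is a quadrilateral whose angle at $v$ is larger than $\pi$, so its only
diagonal is $vb$.
\end{proof}

\begin{observation}\label{obs:parity}
Let $c$ be a vertex of $Q_n$ which is not a seam vertex, and suppose that
Lemma~\ref{lem:unavoidable} applies to the one or two edges of $C$ whose chains
contain $c$. Let $o(c)$ be the number of edges of the triangulation which leave
$c$ to the outside of $Q_n$. A peak has $o(c)=0$ and a valley has $o(c)=1$. For
a vertex of $C$, the number $o(c)$ is the sum of two contributions, one from
each incident edge of $C$:
\begin{center}
\begin{tabular}{l|ccc}
type of the edge $ab$ & $0$ & $1$ & $2$\\\hline
contribution to $o(a)$ & $0$ & $1$ & $1$\\
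contribution to $o(b)$ & $0$ & $1$ & $2$
\end{tabular}
\end{center}
Each group begins with an edge of type $1$ or $2$, and it ends with an edge of
type $0$ or $2$. So a vertex between two groups has $o(c)\in\{1,3\}$. A vertex
of $C$ inside a group lies between the types $1$ and $0$, and it has $o(c)=1$.
In all cases, \emph{$o(c)$ is even if and only if $c$ is a peak}.
\end{observation}

\begin{theorem}\label{thm:main}
For every $n\ge12$, each triangulation of the $n$-point set $S_n$ has at least
$(n-245)/159$ odd vertices.
\end{theorem}

\begin{proof}
Consider a triangulation of $S_n$ with $u$ odd vertices. By
Lemma~\ref{lem:unavoidable} with $X=\emptyset$, it contains $Q_n$. Let $T$ be
its restriction to $Q_n$. We use the signs of Observation~\ref{obs:signs}, and
we mark the odd vertices and the seam vertices. Then (L1) and (L3) hold.

An unmarked vertex $c$ has the even degree $2+d(c)+o(c)$. By
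Observation~\ref{obs:parity}, $d(c)$ is even if and only if $c$ is a peak. This
is (L2). We have thus found a sign labeling of $(Q_n,T)$ with at most $u+3$
marks. Proposition~\ref{prop:count} with $k=0$ yields
\[
N\le 53(u+3)-78=53u+81,
\]
and therefore $n\le 3N+2\le 159u+245$.
\end{proof}

\begin{corollary}
There are sets of $n$ points in general position on which no triangulation has
more than $\frac{158}{159}n+2$ even vertices. In particular, $n-o(n)$ even
vertices cannot always be achieved.
\end{corollary}

\section{Triangulations with Steiner points}\label{sec:steiner}

Steiner points outside the convex hull remove the obstruction at once. Join the
given points by a monotone path, and connect all of them to one point far above
and one point far below the path. This triangulation has at most four odd
vertices. Two exterior points are known to suffice for compatible
triangulations as well~\cite{DDS}. In contrast, a Steiner point in the convex
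hull lowers our bound only by a constant, however large its degree is.

\begin{theorem}\label{thm:steiner}
Let $X$ be a set of $s$ additional points in the convex hull of $S_n$, possibly
on its boundary. In every triangulation of $S_n\cup X$, at least
$(n-1653s-245)/159$ points of $S_n$ are odd.
\end{theorem}

\begin{proof}
Fix a triangulation of $S_n\cup X$ in which $u$ points of $S_n$ are odd. Let
$s_1$ points of $X$ lie on the boundary of $C$ and $s_2=s-s_1$ in its interior.
Call an edge of $C$ \emph{spoiled} if its zone meets $X$. Only adjacent edges
have intersecting zones, and $C$ has at least four edges. So one point spoils
at most two edges, and these are adjacent. Hence there are at most $2s$ spoiled
edges, and they have at most $3s$ endpoints.

Obtain $Q$ from $Q_n$ by replacing the chain of each spoiled edge $e$ with $e$
itself, subdivided by the points of $X$ on $e$. By Lemma~\ref{lem:unavoidable},
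$Q$ is a simple polygon formed by edges of the triangulation. Let $T$ be the
restriction of the triangulation to $Q$. The vertices of $T$ in the interior of
$Q$ are points of $X$ in the interior of $C$, or peaks and valleys of spoiled
edges. So their number is $k\le s_2+4s$. The reflex vertices of $Q$ are the
peaks of the unspoiled edges, and there are at least $N-2s$ of them.

Mark the following vertices of $Q$: the odd points of $S_n$, the seam vertices,
the endpoints of spoiled edges, and the points of $X$. The number of marks is
$m\le u+3+3s+s_1$. Keep the signs on the chains of unspoiled edges, and give
arbitrary signs to the remaining edges of $Q$. Both endpoints of each remaining
edge are marked. So an arc which passes no marked vertex either has at most one
edge, and then its derived word is empty, or it is an arc of $Q_n$ which passes
no seam vertex. This gives (L3). An unmarked vertex lies only on chains of
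unspoiled edges. Hence Observations~\ref{obs:signs} and~\ref{obs:parity} give
(L1) and (L2), as in the proof of Theorem~\ref{thm:main}.

Proposition~\ref{prop:count} now shows that
\[
N-2s\;\le\;53(u+3+3s+s_1)+78(s_2+4s-1)\;\le\;53u+549s+81 .
\]
Consequently $n\le 3N+2\le 159u+1653s+245$.
\end{proof}

\begin{corollary}
A triangulation of $S_n$ with $o(n)$ odd vertices, and with all Steiner points
in the convex hull, needs at least $n/1653-o(n)$ Steiner points.
\end{corollary}

We close with the limits of the argument. We have not tried to optimize the
constants. The proof uses the parities of the vertices of $C$, so it does not
decide whether almost all \emph{interior} points of a set can always be made
even. Neither does it decide whether almost all points can always be made
\emph{odd}. For that prescription a valley may be the tip of an ear, and
Observation~\ref{obs:ears} has no counterpart.

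\begin{thebibliography}{9}

\bibitem{Parity}
O.~Aichholzer, T.~Hackl, M.~Hoffmann, A.~Pilz, G.~Rote, B.~Speckmann and
B.~Vogtenhuber. Plane graphs with parity constraints.
\emph{Graphs and Combinatorics} 30 (2014), 47--69.

\bibitem{Quads}
O.~Aichholzer, T.~Hackl, C.~Huemer, F.~Hurtado and B.~Vogtenhuber. Large
bichromatic point sets admit empty monochromatic 4-gons.
\emph{SIAM Journal on Discrete Mathematics} 23 (2010), 2147--2155.

\bibitem{Alvarez}
V.~Alvarez. Parity-constrained triangulations with Steiner points.
\emph{Graphs and Combinatorics} 31 (2015), 35--57.

\bibitem{DDS}
J.~Danciger, S.~L.~Devadoss and D.~Sheehy. Compatible triangulations and point
partitions by series-triangular graphs.
\emph{Computational Geometry} 34 (2006), 195--202.

\bibitem{HN}
F.~Hurtado and M.~Noy. Counting triangulations of almost-convex polygons.
\emph{Ars Combinatoria} 45 (1997), 169--179.

\bibitem{PRU}
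C.~Pel\'aez, A.~Ram\'{\i}rez-Vigueras and J.~Urrutia. Triangulations with many
points of even degree. In \emph{Proc.\ 22nd Canadian Conference on
Computational Geometry} (2010), 103--106.

\end{thebibliography}

\end{document}
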